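\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gl}{{\rm gl}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{1+1 Gaudin Model on Arbitrary Coadjoint Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

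\begin{document}
\maketitle

\begin{abstract}
We give the Hamiltonian description of the rational, trigonometric and elliptic 1+1 ${\rm sl}(N)$ Gaudin models for any number of sites and for residues of arbitrary Jordan form. All flows are constructed together with their L-A pairs. We prove that a local flow preserves the Hamiltonians if and only if it has an L-A pair, and we list all such flows. For diagonalizable residues we also determine the polynomial conservation laws of a single generic equation of Landau--Lifshitz type. The existence of the hierarchy and the L-A pair criterion extend to all nonzero orbits of all simple Lie algebras.
\end{abstract}

\section{Introduction}

The 1+1 Gaudin model is a system of $n$ periodic fields $S^a(x)$ attached to marked points $z_a$. Each field takes values in a coadjoint orbit $\mathcal O_a\subset{\rm sl}(N,\C)$. The Lax matrix is built from a classical $r$-matrix, and the dynamics has the zero-curvature form:
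\begin{equation}\label{zc}
L(z)=\sum_{a=1}^n r(z-z_a)S^a,\qquad \p_tL-k\p_xM=[L,M].
\end{equation}
Zotov \cite{Z} studied two flows at each site. They generalize the principal chiral model and the Landau--Lifshitz equation. The second flow contains a matrix $\Delta\eta^a$ subject to $[S^a,\Delta\eta^a]=-k\p_xS^a$, which was found there for $N=2$. The main result, \cite[Theorem 4.1]{Z}, gives the Hamiltonians of these two flows for $N=2$ and residues with nonzero eigenvalues.

For higher rank and $n=1$, Atalikov and Zotov \cite{AZ} obtained the second flow under the condition $S^2=cS$, and its Hamiltonian when $S$ has rank one. Deformations of the 1+1 Gaudin model related to the associative Yang--Baxter equation are described in \cite{DLOZ}. Local conservation laws and hierarchies for rational and elliptic pencils go back to Cherednik \cite{Ch}, Dickey \cite{Di} and Krichever \cite{Kr}; see also \cite{LOZ,CSV}. For diagonalizable residues they follow from formal diagonalization \cite{DS} and the $r$-matrix formula for $M$ \cite{FT}, so the existence of the hierarchy in that case should be regarded as known. A $2\times2$ Jordan cell appears in \cite{Kr} in connection with the Krichever--Novikov equation. To our knowledge, neither general Jordan forms nor the completeness of the hierarchy have been treated.

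\emph{Our aim} is to remove all restrictions on $N$, on the orbits and on the number of the flow, and to prove that the resulting list is complete. Split the Jordan form of $S^a$ into \emph{blocks}. A block is either a Jordan cell of size $d_i\ge2$, or the sum of all $1\times1$ cells with a given eigenvalue. The latter is called a \emph{scalar block}, and for it we put $d_i=1$. The results are as follows.
\begin{itemize}
\item Each block gives a series of local Hamiltonians $\HH_{a,i,p}$, $p\ge1$. They commute, they generate equations \eqref{zc}, and we find all linear relations among them (Theorem~\ref{main}).
\item A local flow that preserves one such series has an L-A pair. It is a sum of flows of the hierarchy, a constant symmetry, and flows which contain $d_i-1$ arbitrary local functions for each block (Theorem~\ref{complete}). In particular, the elliptic hierarchy with diagonalizable residues is a maximal commutative family.
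\item For diagonalizable residues, the polynomial conservation laws of one generic second flow are spanned by the $\HH_{a,i,p}$ and functionals linear in the fields (Theorem~\ref{laws}).
\item For any simple Lie algebra and any nonzero orbits there is an infinite commuting hierarchy, and the flows preserving it are exactly those with an L-A pair (Theorem~\ref{general}).
\end{itemize}

Section~\ref{s2} fixes the notation and contains two lemmas on L-A pairs. In Section~\ref{s3} the Lax operator is decomposed near a marked point. Section~\ref{s4} gives the Hamiltonians and compares them with \cite{Z}. Completeness is proved in Section~\ref{s5}, and other Lie algebras are considered in Section~\ref{s6}.

\section{1+1 ${\rm sl}(N)$ Gaudin model}\label{s2}

\subsection{Phase space}

Let $\g={\rm sl}(N,\C)$, let $\tr{\ }$ be the trace, and put $\p=k\p_x$, $k\neq0$. The $r$-matrix is a meromorphic function on $\C$ with values in $\End\g$ such that
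\begin{gather}
r(z)=z^{-1}+r_0+O(z),\qquad r(z)^*=-r(-z),\nonumber\\
[r(z-v)X,r(z-w)X']=r(z-v)[X,r(v-w)X']+r(z-w)[r(w-v)X,X'].\label{cybe}
\end{gather}
In the rational case $r(z)=1/z$. In the elliptic case $r(z)T_\alpha=\varphi_\alpha(z)T_\alpha$, where $T_\alpha$, $\alpha\in\mathbb Z_N^2\setminus0$, is the basis of \cite[Appendix B]{Z} and
\[
\varphi_\alpha(z)=e^{2\pi i\alpha_2z/N}\frac{\vartheta'(0)\vartheta(z+\omega_\alpha)}{\vartheta(z)\vartheta(\omega_\alpha)},\qquad \omega_\alpha=\frac{\alpha_1+\alpha_2\tau}{N}.
\]
Then \eqref{cybe} is the Fay identity. The trigonometric solutions of \cite{BD} are allowed too. We extend $r$ to $\gl(N)$ by zero on scalar matrices. We assume that the orbits are nonzero and that $z_a-z_b$ is not a pole of $r$ for $a\ne b$.

All statements are local in the fields. Let $u=(u^1,u^2,\dots)$ be local coordinates on $\mathcal O_1\times\dots\times\mathcal O_n$, and let $u_l=\p^lu$. Fix a base jet. Let $\K$ be the field of germs, at this jet, of meromorphic functions of finitely many variables $u^m_l$. Let $\E$ be the field of such functions which depend meromorphically on $z\in\C$ as well. Expansion in $\ve=z-z_a$ embeds $\E$ in $\K((\ve))$, and $\Res$ means the coefficient of $\ve^{-1}$.

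The \emph{order} of a function that depends on the fields is the largest $l$ for which it depends on $u_l$. The derivative $\p$ raises the order by exactly one. In particular, the kernel of $\p$ in $\K$ is $\C$.

A \emph{flow} is an evolutionary vector field $Y$ with $Yu^m\in\K$. The sign $\equiv$ means equality modulo total derivatives. Local functionals $F=\oint f\,dx$, $f\in\K$, are identified when their variational derivatives agree. If $\delta F=\oint\sum_b\tr{F_b\,\delta S^b}dx$, the Hamiltonian flow and the bracket are
\[
\p_FS^b=[S^b,F_b],\qquad \{F,F'\}=\p_FF'.
\]
The bracket of \cite{Z} is $N$ times this one.

\subsection{L-A pairs}

Write $DX=\p X+[L,X]$, so that \eqref{zc} reads $\p_tL=DM$. To a matrix series $R\in\gl(N,\K((\ve)))$ at $z_a$ we assign a matrix $M_R\in\g(\E)$ and a flow $Y_R$:
\[
M_R(z)=\Res_{w=z_a}r(z-w)R(w),\qquad Y_RS^b=\big[S^b,\Res_{w=z_a}r(z_b-w)R(w)\big].
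\]
The matrix $M_R$ depends only on the polar part of $R$. It is regular at $z_b$ for $b\neq a$, and its polar part at $z_a$ is the traceless part of that of $R$.

\begin{lemma}\label{LA}
We have $DM_R=Y_RL+M_{DR}$. In particular, $Y_RL=DM_R$ if $DR$ is regular. If $\delta F=-\oint\Res\tr{R\,\delta L}dx$, then $\p_F=Y_R$. If $\Res\tr{R\,\delta L}=0$, then $Y_R=0$.
\end{lemma}

\begin{proof}
Put $v=z_b$, $X=S^b$, $X'=R(w)$ in \eqref{cybe} and sum over $b$. Add $r(z-w)\p R(w)$ to both sides and take the residue at $w=z_a$. This gives the first formula. The other statements follow from $-\tr{R(w)\delta L(w)}=\sum_b\tr{\delta S^b\,r(z_b-w)R(w)}$.
\end{proof}

The next lemma is the source of all our uniqueness statements.

\begin{lemma}\label{irr}
If $W\subset\g(\E)$ is an $\E$-subspace and $DW\subset W$, then $W=0$ or $W=\g(\E)$. In particular, $DM=0$ with $M\in\g(\E)$ implies $M=0$.
\end{lemma}

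\begin{proof}
Let $b_\alpha$ be the reduced echelon basis of $W$ with respect to a constant basis of $\g$. The pivot entries of $\p b_\alpha$ vanish. Hence
\[
\p b_\alpha=-[L,b_\alpha]+\sum_\beta [L,b_\alpha]_\beta\, b_\beta,
\]
where the subscript $\beta$ denotes the pivot entry corresponding to $b_\beta$. Suppose the largest order of the entries of the $b_\alpha$ is $l\ge0$. Then some left-hand side has order $l+1$, while all right-hand sides have order at most $l$. So the $b_\alpha$ depend on $z$ only, and $[L,W]\subset W$.

Varying $S^1$, we get $[r(z-z_1)X,W]\subset W$ for every $X$ tangent to $\mathcal O_1$ near the base point. These $X$ span a nonzero ideal of $\g$, that is, all of $\g$. Since $r(z-z_1)$ is invertible over $\E$, the subspace $W$ is an ideal of the simple algebra $\g(\E)$.
\end{proof}

\section{Local decomposition of the Lax operator}\label{s3}

In this section $a$ is fixed and $L=\ve^{-1}S^a+L^{a,0}+\ve L^{a,1}+\cdots$. Let $\xi$ be the Jordan form of $S^a$, and let $\C^N=\bigoplus V_i$ be its decomposition into blocks. On $V_i$ we have $\xi=\la_i+J_i$, where $J_i$ is the upper shift for a cell and $J_i=0$ for a scalar block.

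We use two standard facts. The first is the splitting lemma \cite{DS,Wa}. Let $h\geq1$, and let $C$ be block-diagonal over $\K$, with blocks whose spectra are disjoint. Then a gauge transformation $1+O(s)$ makes $\p+s^{-h}(C+O(s))$ block-diagonal. The second fact is that if $\Phi^{-1}(\p+L)\Phi=\p+L'$ and $\eta=\Phi^{-1}\delta\Phi$, then
\begin{equation}\label{var}
\delta L'=\Phi^{-1}\delta L\,\Phi+\p\eta+[L',\eta].
\end{equation}

\subsection{Separation of the blocks}

The splitting lemma does not separate blocks with equal eigenvalues. For matrices depending on a parameter they are separated by Lidskii's method \cite{Li}. Bertola and Mo \cite{BM} did the same for irregular singularities of $d/dz+A(z)$. We adapt their scheme. The new feature is that the derivative enters at the same order as the Lidskii coefficients $\mu_i$.

\begin{proposition}\label{nf}
For $(u,u_1)$ in an open dense set there is $G\in{\rm GL}(N,\K[[\ve]])$ such that
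\begin{equation}\label{normal}
G^{-1}(\p+L)G=\p+\ve^{-1}\xi+B,\qquad B=\bigoplus B_i,\quad B_i\in\End V_i\otimes\K[[\ve]],
\end{equation}
and the functions $\mu_i=\tr{J_i^{d_i-1}B_i(0)}$ of the cells are nonzero and distinct. Moreover, if a Laurent series $X$ is block-off-diagonal and $\p X+[\ve^{-1}\xi+B,X]$ is regular, then $X$ is regular.
\end{proposition}

\begin{proof}
Let $\gc$ be the centralizer of $\xi$ in $\gl(N)$, so that $[\xi,\gl(N)]=\gc^\perp$. Put $\gc_{ij}=\gc\cap\Hom(V_j,V_i)$ and $\gc'=\bigoplus_{i\ne j}\gc_{ij}$. If $\la_i\ne\la_j$, then $\gc_{ij}=0$.

Let $\la_i=\la_j$, $i\neq j$, and $m=\min(d_i,d_j)$. Regard a cell as the module $\C[t]/(t^{d_i})$, with $t$ acting by $J_i$. Then $\gc_{ij}$ consists of the maps $f(t)\iota_{ij}$ with $\deg f<m$, where $\iota_{ij}\iota_{ji}=J_i^{|d_i-d_j|}$. If one of the two blocks is scalar, $f$ is a row or a column of constants. Note that $d_i=d_j$ forces $d_i\ge2$.

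\emph{Step 1: the linear problem.} Call a matrix $A$ \emph{good} if the numbers $\mu_i=\tr{J_i^{d_i-1}A}$ of the cells are nonzero and distinct. Let $A$ be good and block-diagonal. For $X=t^\alpha\iota_{ij}$ and $X'=t^\beta\iota_{ji}$ we have
\[
\tr{[A,X]X'}=\tr{A_iXX'}-\tr{A_jX'X}.
\]
This vanishes for $\alpha+\beta\ge m$. For $\alpha+\beta=m-1$ it equals $\mu_i$, $-\mu_j$ or $\mu_i-\mu_j$, according as $d_i>d_j$, $d_i<d_j$ or $d_i=d_j$. Thus the pairing of $\gc_{ij}$ with $\gc_{ji}$ is triangular and nondegenerate.

For $X=f(t)\iota_{ij}$ with coefficients $f_\alpha\in\K$, the term $\tr{(\p X)X'}$ is nonzero only if $d_i=d_j$ and $\beta=0$. It then equals $d_i\p f_0$. Taking $\beta=m-1,\dots,0$ in turn, we determine $f_0,\dots,f_{m-1}$ without integration, because $m\ge2$ whenever $\p f_0$ occurs. This proves:
\begin{itemize}
\item[($*$)] for every off-diagonal $X''$ over $\K$ there is a unique $X\in\gc'\otimes\K$ such that $X''+\p X+[A,X]$ lies in the image of $\ad\xi$.
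\end{itemize}

\emph{Step 2: the constant term.} Let $\gu=\gc\cap\gc^\perp$ be the radical of the associative algebra $\gc$, and let $\gu'=\gu\cap\gc'$. It contains the $J_i^{d_i-1}$ of the cells, and $\gc'$ is spanned by $\gu'$ and the $\iota_{ij}$ with $d_i=d_j$.

Consider the map sending $(c,A)$ to the functional $\tr{cAc^{-1}\,\cdot\,}$ on $\gu$, where $c\in\gc$ is invertible and $A$ is good and block-diagonal. It is a submersion at $c=1$. Indeed, varying $A$ gives all functionals on the diagonal part of $\gu$, and varying $c$ gives all functionals on $\gu'$ by Step 1. The map is algebraic, so it has local holomorphic sections over an open dense subset of $\gu^*$.

Write $S^a=g\xi g^{-1}$ with $g=g(u)$. After the gauge transformation by $g$ the constant term is $g^{-1}\p g+g^{-1}L^{a,0}g$. As $u_1$ varies, $g^{-1}\p g$ runs over a complement of $\gc$. So the functional defined by the constant term runs over all of $\gu^*$. For generic $(u,u_1)$ we may therefore apply a gauge transformation $c(u,u_1)$ after which the constant term $A$ is good and orthogonal to $\gu'$. The term $c^{-1}\p c$ does not interfere, since it lies in $\gc\subset\gu^\perp$.

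Next apply $1+X$ with $X=\sum f_{ij}t^{d_i-1}\iota_{ij}$, the sum being over $i\ne j$ with $\la_i=\la_j$, $d_i=d_j$. Here $X\in\gu$, $X^2=0$ and $X\gc X\subset\gu'$. So for $X'\in\gc$ the quantity $\tr{AX'}$ changes by $\tr{A[X,X']}$. This change is zero for $X'\in\gu$, and it is $f_{ij}(\mu_i-\mu_j)$ for $X'=\iota_{ji}$. A suitable choice of the $f_{ij}$ makes $A$ orthogonal to $\gc'$. The off-diagonal part of $A$ is then in the image of $\ad\xi$, and a transformation $1+\ve X_1$ removes it.

\emph{Step 3: higher terms.} For $l\ge1$, $X\in\gc'\otimes\K$ and off-diagonal $X_1$, the transformation $1+\ve^lX+\ve^{l+1}X_1$ adds
\[
\ve^l\big(\p X+[A,X]+[\xi,X_1]\big)+O(\ve^{l+1}).
\]
By ($*$) it can remove the off-diagonal term of order $\ve^l$. This gives \eqref{normal}.

Finally, let $X=\ve^{-l}(X_0+\ve X_1+\cdots)$, $l\ge1$, be as in the last assertion. Then $[\xi,X_0]=0$ and $\p X_0+[A,X_0]+[\xi,X_1]=0$. Hence $X_0=0$ by the uniqueness in ($*$).
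\end{proof}

From now on the base jet is generic in this sense for every $a$. If $\xi$ is diagonal, there is no condition.

\subsection{Densities of the Hamiltonians}

Let $V_i$ be a cell. Omit the index $i$, and put $\ve=s^d$ and $\Sigma={\rm diag}(1,s,\dots,s^{d-1})$. Conjugation by $\Sigma$ multiplies the entry $(l,m)$ by $s^{m-l}$. It turns the block of \eqref{normal} into
\begin{equation}\label{shear}
\p+\la s^{-d}+s^{1-d}\big(\Lambda+O(s)\big),\qquad \Lambda=J+\mu e_{d1}.
\end{equation}
The eigenvalues of $\Lambda$ are the $d$ distinct roots of $\mu$, so the splitting lemma diagonalizes \eqref{shear}. The difference of any two diagonal entries has a pole of order exactly $d-1\geq1$. Hence any matrix commuting with the diagonalized operator is diagonal.

Choose one diagonal entry $\chi(s)=\la s^{-d}+\mu^{1/d}s^{1-d}+\cdots$. Let $\pi(s)$ be the corresponding projector, written in the frame of \eqref{normal}. For $\zeta^d=1$ the substitution $s\to\zeta s$ preserves \eqref{normal}, so it permutes the $d$ projectors. The leading terms show that these projectors are the $\pi(\zeta s)$. Put
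\[
\Theta=\sum_{\zeta^d=1}\zeta s\,\pi(\zeta s),\qquad\text{so that}\qquad \Theta^d=\ve,\quad \pi(s)=\frac1d\sum_{j=0}^{d-1}s^{-j}\Theta^j .
\]
This is the usual cyclic element of \cite{DS}. It is a series in $\ve$ and commutes with the operator \eqref{normal}. Since $\Sigma^{-1}\Theta\Sigma=s(\mu^{-1/d}\Lambda+O(s))$, its entry $(l,m)$ is $O(s^{l-m+1})$, and $l-m+1>-d$. Hence $\Theta$ is regular. Its value at $\ve=0$ commutes with $J$, and
\begin{equation}\label{theta0}
\Theta(0)=\mu^{-1/d}J+\text{higher powers of }J.
\end{equation}

For a scalar block we put $s=\ve$, $\pi={\rm id}_{V_i}$, $\Theta=\ve\pi$, and we let $\chi$ be the trace of the block $\ve^{-1}\la_i+B_i$.

In both cases, for $q\in\mathbb Z$, let $\Theta_{a,i}^q$ denote $G\Theta^qG^{-1}$, where $\Theta^q$ is extended by zero to the other blocks. Then $D\Theta^q_{a,i}=0$. Define
\begin{equation}\label{H}
h_{a,i,p}=-d_i\cdot\big(\text{coefficient of }s^{p-d_i}\text{ in }\chi\big),\qquad \HH_{a,i,p}=\oint h_{a,i,p}\,dx,\qquad p\ge1 .
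\end{equation}
The construction divides only by the $\mu_i^{1/d_i}$ and the $\mu_i-\mu_j$. So all the densities are polynomial in $u_2,u_3,\dots$, with coefficients holomorphic on one and the same domain of $(u,u_1)$. For diagonal $\xi$ they are polynomial in $u_1$ as well.

\begin{lemma}\label{grad}
$\delta h_{a,i,p}\equiv-\Res\tr{\Theta_{a,i}^{-p}\,\delta L}$.
\end{lemma}

\begin{proof}
Take the trace of \eqref{var} against the constant projector onto the chosen diagonal entry, or onto the scalar block. This gives $\delta\chi\equiv\tr{G\pi G^{-1}\delta L}$. Write $p=ld-j$ with $0\le j<d$. The power $s^{p-d}=s^{-j}\ve^{l-1}$ occurs only in the $j$-th term of the formula for $\pi$, and $\ve^{-l}\Theta^j=\Theta^{-p}$.
\end{proof}

\section{Hamiltonian description}\label{s4}

\subsection{The hierarchy}

\begin{theorem}\label{main}
Let $N\ge2$ and $n\ge1$, and let $\mathcal O_1,\dots,\mathcal O_n$ be arbitrary nonzero orbits. The Hamiltonians \eqref{H} Poisson commute. The flow of $\HH_{a,i,p}$ is equivalent to \eqref{zc} with
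\[
M_{a,i,p}(z)=\Res_{w=z_a}r(z-w)\,\Theta_{a,i}^{-p}(w).
\]
All linear relations among the Hamiltonians follow from $\sum_i\HH_{a,i,ld_i}=0$, where $1\le a\le n$ and $l\ge1$.
\end{theorem}

\begin{proof}
The zero-curvature form follows from Lemmas \ref{LA} and \ref{grad}. Conversely, \eqref{zc} determines the flow, since the $S^b$ are the residues of $L$.

If $YL=DM$ and $DR=0$, then $\tr{R\,YL}=\p\tr{RM}$. So by Lemma~\ref{grad} every flow with an L-A pair preserves all the Hamiltonians. In particular, they commute.

The listed relations hold because $\sum_i\Theta_{a,i}^{-ld_i}=\ve^{-l}$ is a scalar matrix. Conversely, let $\sum c_{a,i,p}\HH_{a,i,p}=0$. Then $M=\sum c_{a,i,p}M_{a,i,p}$ satisfies $DM=0$, so $M=0$ by Lemma~\ref{irr}. Hence for each $a$ the polar part of $\sum_{i,p}c_{a,i,p}\Theta_{a,i}^{-p}$ is scalar. Its coefficient at the highest pole $\ve^{-l}$ is
\[
\sum_i\sum_{0\le j<d_i}c_{a,i,ld_i-j}\,\Theta^j_{a,i}(0).
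\]
The matrices in this sum are linearly independent by \eqref{theta0}. So $c_{a,i,ld_i}$ does not depend on $i$, and the terms with $j>0$ vanish. We subtract the corresponding relation and use induction on $l$.
\end{proof}

Thus each pole order of $M$ at $z_a$ contributes $\sum_id_i-1$ independent flows. This number is $N-1$ unless some eigenvalue has two $1\times1$ cells.

\subsection{Interacting Landau--Lifshitz models}

Let $S=S^a=g\xi g^{-1}$ be diagonalizable, with spectral projectors $P_i$. Put $C=\sum c_iP_i$ and
\[
Z=-\ad_S^{-1}\big(k\p_xS+[L^{a,0},S]\big),
\]
where $\ad_S$ is inverted on its image. Then $g^{-1}Zg$ is the off-diagonal part of $g^{-1}\p g+g^{-1}L^{a,0}g$. Hence we may take $G=\exp(-\ve\ad_S^{-1}Z+O(\ve^2))\,g$. Expanding \eqref{normal} to first order in $\ve$ gives
\begin{gather*}
\sum_ic_i\HH_{a,i,1}=-\oint\tr{C(kg_xg^{-1}+L^{a,0})}dx,\qquad M=r(z-z_a)C,\\
\sum_ic_i\HH_{a,i,2}=\oint\Big(\tfrac12\tr{[C,Z]\ad_S^{-1}Z}-\tr{CL^{a,1}}\Big)dx,\qquad M=-r'(z-z_a)C+r(z-z_a)[C,\ad_S^{-1}Z].
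\end{gather*}
For $C=S$ the second line becomes
\begin{equation}\label{LL}
\HH=-\oint\Big(\tr{SL^{a,1}}+\tfrac12\tr{Z^2}\Big)dx,\qquad M=-r'(z-z_a)S+r(z-z_a)Z.
\end{equation}
In the elliptic case the functions $F_\gamma$ of \cite{Z} are the eigenvalues of $-r'+r\,r_0$. So \eqref{LL} is the second flow of \cite[Proposition 3.2]{Z}, with $\Delta\eta^a=Z-L^{a,0}$.

For $N=2$ and eigenvalues $\pm\la$ we have $\ad_S^{-1}=\ad_S/4\la^2$. Half of the density in \eqref{LL} is then
\[
-\tfrac14\tr{(L^{a,0})^2}-\tfrac12\tr{SL^{a,1}}+\frac{\tr{SL^{a,0}}^2}{8\la^2}-\frac{k\tr{L^{a,0}S_xS}}{4\la^2}+\frac{k^2\tr{S_x^2}}{16\la^2}.
\]
This is the density $h_{a,2}$ of \cite[Theorem 4.1]{Z}.

\subsection{Minimal nilpotent orbit}

The last formula has no limit as $\la\to0$, and nilpotent orbits indeed behave differently. Let $S^a=\psi\phi^T$, where $\psi,\phi\in\C^N$ and $\phi^T\psi=0$. There is one cell, of size $2$, and for it
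\[
\mu=k\phi^T\psi_x+\tr{S^aL^{a,0}},\qquad \HH_{a,i,1}=-2\oint\sqrt\mu\,dx,\qquad M_{a,i,1}=\mu^{-1/2}\,r(z-z_a)S^a .
\]

\section{Completeness}\label{s5}

\subsection{Flows preserving the Hamiltonians}

Besides the hierarchy, there are two kinds of flows with L-A pairs.

A \emph{constant symmetry} is the flow of $Q=\oint\sum_b\tr{c_bS^b}dx$, where the constants $c_b\in\g$ satisfy
\begin{equation}\label{sym}
r(z-z_b)[X,c_b]=[r(z-z_b)X,c(z)]\qquad\text{for all }X\in\g\text{ and all }b,
\end{equation}
for some meromorphic $\g$-valued function $c(z)$. It has the L-A pair with $M=c(z)$. In the rational case \eqref{sym} means $c_1=\dots=c_n$.

In the elliptic case \eqref{sym} forces $c_b=0$. Indeed, suppose that $c_b$ has a nonzero component along $T_\gamma$. By \eqref{sym}, the ratio $\varphi_{\alpha+\gamma}/\varphi_\alpha$ is the same for all $\alpha$ with $[T_\alpha,T_\gamma]\ne0$. Compare $\alpha$ with $-\alpha-\gamma$ and use $\varphi_\alpha\varphi_{-\alpha}=\wp(z)-\wp(\omega_\alpha)$. We get $\wp(\omega_{\alpha+\gamma})=\wp(\omega_\alpha)$. Hence $\gamma=-2\alpha$, which contradicts $[T_\alpha,T_\gamma]\ne0$.

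The second kind of flows comes from the cells. Put $\mu_{a,i,j}=\tr{J_i^jB_i(0)}$ for $1\le j<d_i$.

\begin{lemma}\label{frozen}
For every $f\in\K$ there is a series $R$ with polar part $\ve^{-1}fG(0)J_i^jG(0)^{-1}$ such that $DR$ is regular and $\Res\tr{R\,\delta L}\equiv f\,\delta\mu_{a,i,j}$. The flows of Theorem~\ref{main} preserve $\mu_{a,i,j}$ at each point $x$.
\end{lemma}

\begin{proof}
The matrix $(\p f)J_i^j+f[B_i(0),J_i^j]$ is orthogonal to all powers of $J_i$. So it equals $-[J_i,X]$ for some $X\in\End V_i\otimes\K$. Take $R=G(\ve^{-1}fJ_i^j+X)G^{-1}$. Then $DR$ is regular. Pair \eqref{var}, for $\Phi=G$, with $G^{-1}RG$ and take the residue. The terms with $\eta$ give a total derivative, because $\eta$ and $DR$ are regular. This proves the formula.

A flow $Y$ of the hierarchy satisfies $YL=DM^+$ near $z_a$ with $M^+$ regular. To see this, subtract from $M$ the traceless part of the corresponding $\Theta^{-p}_{a,i'}$ if $M$ has a pole at $z_a$. Hence $f\,Y\mu_{a,i,j}\equiv-\Res\tr{(DR)M^+}=0$ for all $f\in\K$, and so $Y\mu_{a,i,j}=0$.
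\end{proof}

We call the flows $Y_R$ of Lemma~\ref{frozen} \emph{nilpotent flows}. They have L-A pairs by Lemma~\ref{LA}.

The problem of finding all equations with a given $L$ is studied by the cyclic basis method of Sakovich \cite{Sa}, which also uses the span of the covariant derivatives of $\p L/\p u^m$. The next lemma shows that the existence of an L-A pair need not be assumed.

\begin{lemma}\label{converse}
Let $R$ be a non-scalar matrix series at $z_a$ with $DR=0$. Let $h\in\K((\ve))$ satisfy $\delta h\equiv\tr{R\,\delta L}$. If a flow $Y$ preserves all the coefficients of $\oint h\,dx$, then $YL=DM$ for some $M\in\g(\E)$.
\end{lemma}

\begin{proof}
For $U\in\g(\E)$ we have $\p\tr{RU}=\tr{R\,DU}$. So the subspace $\{U:\tr{RU}=0\}$ is $D$-invariant. It is proper because $R$ is not scalar, and therefore it is zero by Lemma~\ref{irr}.

Let $W$ be the space of those $U\in\g(\E)$ for which $\tr{(YR)U}=\tr{RU'}$ with some $U'\in\g(\E)$. This $U'$ is unique, so we obtain an $\E$-linear map $\beta\colon U\mapsto U'$ on $W$.

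We first show that $W\neq0$. Since $\delta$ commutes with $Y$,
\[
0\equiv\delta(Yh)\equiv\tr{(YR)\delta L}+\tr{R\,\delta(YL)}.
\]
Write $\delta(YL)=\sum U_{m,l}\,\p^l\delta u^m$ with $U_{m,l}\in\g(\E)$, and integrate by parts. The coefficient of $\delta u^m$ gives
\[
\Big\langle (YR)\frac{\p L}{\p u^m}\Big\rangle=-\sum_l\tr{R\,(-D)^lU_{m,l}}.
\]
Thus $W$ contains all the $\p L/\p u^m$.

Next, applying $Y$ to $DR=0$ gives $D(YR)=-[YL,R]$. Hence for $U\in W$
\[
\tr{(YR)\,DU}=\p\tr{(YR)U}+\tr{[YL,R]U}=\big\langle R\,\big(D\beta U-[YL,U]\big)\big\rangle.
\]
So $W$ is $D$-invariant, and $W=\g(\E)$ by Lemma~\ref{irr}. The same identity now reads
\[
\ad(YL)=D\beta-\beta D=\p\beta+[\ad L,\beta].
\]
Apply a $\g$-equivariant projection $\End\g\to\ad\g$, and let $\ad M$ be the image of $\beta$. Then $YL=\p M+[L,M]$.
\end{proof}

\begin{lemma}\label{polar}
Let $R$ be a matrix series at $z_a$ such that $DR$ is regular. Up to a regular series, $R$ is the sum of a constant linear combination of the $\Theta_{a,i}^{-p}$ and of series from Lemma~\ref{frozen}.
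\end{lemma}

\begin{proof}
We work in the frame \eqref{normal}, where the condition splits into blocks. The off-diagonal blocks of $R$ are regular by Proposition~\ref{nf}.

\emph{A cell.} Write the block as $\sum_{j=0}^{d-1}f_j\Theta^j+R^\perp$, where $f_j\in\K((\ve))$ and $R^\perp$ is orthogonal to the powers of $\Theta$. In the frame that diagonalizes \eqref{shear}, these are the diagonal and the off-diagonal parts. In that frame $DR=O(s^{1-d})$, while $D$ raises the pole order of each off-diagonal entry by exactly $d-1$. So these entries are regular in $s$. Back in the frame \eqref{normal}, the entry $(l,m)$ of $R^\perp$ is $O(s^{l-m})$ and is a series in $\ve$. Hence $R^\perp$ is regular.

Further, $\p f_j=\frac1d\tr{\Theta^{-j}DR}$. This is regular for $j=0$ and has at most a simple pole for $j\ge1$. So all polar coefficients of the $f_j$ are constant, except possibly the residues of $f_1,\dots,f_{d-1}$. By \eqref{theta0}, these residues are accounted for by Lemma~\ref{frozen}.

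\emph{A scalar block.} Put $\nabla=\p+\ad B_i(0)$. The leading polar coefficient $X$ of the block satisfies $\nabla X=0$. It suffices to show that $X$ is scalar. Then $X$ is constant, and we can subtract a multiple of some $\Theta^{-p}$ and repeat.

By \eqref{var}, $\delta B_i(0)=\rho+\nabla\eta_0$. Here $\rho$ and $\eta_0$ are the constant terms of the $i$-th diagonal blocks of $G^{-1}\delta L\,G$ and of $G^{-1}\delta G$. Varying $\nabla X=0$, we get
\[
\nabla\big(\delta X+[\eta_0,X]\big)=-[\rho,X].
\]
The right-hand side contains no derivatives of $\delta u$. The left-hand side does contain them, unless the expression under $\nabla$ is zero. Therefore $[\rho,X]=0$.

The space $W_0=[X,\End V_i\otimes\K]$ is $\nabla$-invariant, consists of traceless matrices, and is orthogonal to $\rho$. For $y\in W_0$ put $R_y=\ve^{-1}GyG^{-1}$. Then $\Res\tr{R_y\delta L}=\tr{y\rho}=0$, so $Y_{R_y}=0$. The series $DR_y$ has the same polar part as $R_{\nabla y}$. Lemma~\ref{LA} now gives $DM_{R_y}=M_{R_{\nabla y}}$. Thus the matrices
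\[
M_{R_y}=r(z-z_a)\big(G(0)yG(0)^{-1}\big),\qquad y\in W_0,
\]
span a $D$-invariant subspace of $\g(\E)$ of dimension $\dim W_0$. This subspace is proper, because $\dim V_i<N$. By Lemma~\ref{irr}, $W_0=0$, that is, $X$ is scalar.
\end{proof}

\begin{theorem}\label{complete}
For arbitrary nonzero orbits and any flow $Y$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $Y$ preserves $\HH_{a,i,p}$ for one pair $(a,i)$ and all $p\ge1$;
\item[\rm(b)] $YL=DM$ for some $M\in\g(\E)$;
\item[\rm(c)] $Y$ is the sum of a constant linear combination of the flows of Theorem~\ref{main}, a constant symmetry, and nilpotent flows;
\item[\rm(d)] $Y$ preserves all the Hamiltonians \eqref{H}.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that (c)$\Rightarrow$(b)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(b). Take $R=\Theta_{a,i}$, which is not scalar. The coefficient of $\ve^{l-1}$ in $\tr{R\,\delta L}$ is $\Res\tr{\Theta_{a,i}^{-p}\delta L}$ with $p=ld_i-1$. For $p\ge1$ it is $\equiv-\delta h_{a,i,p}$. For $p\le0$ it vanishes, since $\Theta_{a,i}^{-p}$ is then regular and its value at $z_a$ commutes with $S^a$. So Lemma~\ref{converse} applies.

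(b)$\Rightarrow$(c). Write $YS^a=[S^a,y_a]$ with $y_a\in\g(\K)$. Then $D(M-y_a)$ is regular at $z_a$. By Lemmas \ref{polar} and \ref{LA}, we can subtract flows of the hierarchy and nilpotent flows so that $M$ becomes regular at every $z_a$. Taking residues in $YL=DM$, we get $YS^a=[S^a,M(z_a)]$. Hence
\[
\p M=\sum_ar(z-z_a)[S^a,M(z_a)]-[L,M].
\]
If $M$ had order $l\ge0$, the left-hand side would have order $l+1$ and the right-hand side order at most $l$. So $M=c(z)$ does not depend on the fields. Varying $S^b$ in the last identity gives \eqref{sym} with $c_b=c(z_b)$.
\end{proof}

The nilpotent flows cannot be omitted from (c). Indeed, $M$ is determined by $Y$ (Lemma~\ref{irr}), and the function $f$ in Lemma~\ref{frozen} is arbitrary. Taking $Y=\p_F$, we obtain the centralizer of the hierarchy.

\begin{corollary}
A local functional $F$ commutes with one series $\{\HH_{a,i,p}\}_{p\geq1}$ if and only if
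\[
\delta F=\delta\Big(Q+\sum c_{b,i',p}\HH_{b,i',p}\Big)+\oint\sum f_{b,i',j}\,\delta\mu_{b,i',j}\,dx,
\]
where $Q$ generates a constant symmetry, $c_{b,i',p}\in\C$ and $f_{b,i',j}\in\K$. For diagonalizable residues the last term is absent. In that case $F$ is a linear combination of the Hamiltonians in the elliptic model, and of the Hamiltonians and the components of $\oint\sum_aS^adx$ in the rational model.
\end{corollary}

\subsection{Conservation laws of a single second flow}

Let all the residues be diagonalizable. For a family of numbers $c_i$ we write $c_{ij}=c_i-c_j$. The proof below uses symbols in the sense of Gelfand and Dickey \cite{GD}, and three-wave resonances in the manner of Zakharov and Schulman \cite{ZS}.

\begin{theorem}\label{laws}
Let $\HH=\sum c_{a,i}\HH_{a,i,2}$. Assume that the numbers $\kappa_{a,ij}=c_{a,ij}/\la_{a,ij}^2$ are distinct for distinct triples $(a,i,j)$ with $i\ne j$. Let $F$ have a density polynomial in $u_1,u_2,\dots$, with coefficients holomorphic in $u$. If $\{\HH,F\}=0$, then $F$ is a linear combination of the $\HH_{a,i,p}$ and of a functional linear in the $S^a$.
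\end{theorem}

\begin{proof}
Give $u_l$ degree $l$. The recursion in Proposition~\ref{nf} shows that $\HH_{a,i,p}$ has degree at most $p$. Its part $\HH^0_{a,i,p}$ of degree $p$ is the corresponding Hamiltonian for $L=S^a/\ve$, because the regular terms of $L$ contribute only to lower degrees.

Let $\mathcal C_m$ be the space of homogeneous functionals of degree $m$ that commute with $\HH^0=\sum c_{a,i}\HH^0_{a,i,2}$. The top-degree part of $F$ lies in some $\mathcal C_m$. By induction on the degree, it suffices to prove that $\mathcal C_m$ is spanned by the $\HH^0_{a,i,m}$ for $m\ge1$, and by linear functionals for $m=0$.

The $\HH^0_{a,i,p}$ are invariant under independent constant conjugations of the $S^a$. So $\g^{\oplus n}$ acts on $\mathcal C_m$, and we may use coordinates $S^a=e^{v^a}\xi_ae^{-v^a}$ with block-off-diagonal $v^a$. We omit the index $a$ where possible.

Linearize the equation $DR=0$ for $R=\sum_ic_i\Theta_i^0$. This gives $R_{ij}=-c_{ij}(1+\ve\p/\la_{ij})^{-1}v_{ij}+O(v^2)$. Hence the quadratic part of $\sum c_i\HH^0_{i,p}$ has the variation
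\begin{equation}\label{quad}
\oint\sum_{i\ne j}c_{ij}\la_{ij}\big\langle\delta v_{ji}\,(-\p/\la_{ij})^pv_{ij}\big\rangle dx,
\end{equation}
and its linearized flow is $\p_tv_{ij}=-c_{ij}(-\p/\la_{ij})^pv_{ij}$.

\emph{The lowest term.} Let $F^0\in\mathcal C_m$. Its lowest Taylor term in $v$, say of order $l$, is preserved by the flow $\p_tv_{ij}=-\kappa_{ij}\p^2v_{ij}$. Such a term is determined by its symbol. This is its polarization evaluated on $l$ waves, each lying in one block, with $\p$-eigenvalues $k_1,\dots,k_l$ of sum zero. The flow multiplies the symbol by $-\sum\kappa_\nu k_\nu^2$. For $l\ge3$ this polynomial is nonzero on the hyperplane $\sum k_\nu=0$. For $l=2$ it vanishes only for the pairs $v^a_{ij},v^a_{ji}$. The case $l=1$ requires $m=0$.

Let $m\ge1$. Then $F^0$ is determined by its quadratic term, and this term is annihilated by each $\xi_a\in\g^{\oplus n}$. So the $\xi_a$ act on $\mathcal C_m$ by zero. They generate $\g^{\oplus n}$ as an ideal, so the whole action is trivial. In particular, the quadratic term is invariant under block-diagonal conjugations. By Schur's lemma, its variation is a sum over $a$ of expressions \eqref{quad} with $p=m$ and with some numbers $\psi_{ij}=-\psi_{ji}$ in place of $c_{ij}$.

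\emph{The cubic relation.} Let $Y$ be the flow of $\sum\gamma_i\HH^0_{a,i,1}$. Then $YF^0\in\mathcal C_{m+1}$. Its quadratic term is zero, because the linear part of $Y$ translates $v_{ij}$ and $v_{ji}$ with the same speed. Hence $YF^0=0$. The flow $Y$ is $\p_tS=\p\sum\gamma_iP_i$, that is,
\[
(e^{-v}\p_te^v)_{ij}=\frac{\gamma_{ij}}{\la_{ij}}(e^{-v}\p e^v)_{ij},\qquad i\neq j.
\]
Take three distinct blocks, say $1,2,3$. Evaluate the cubic symbol of $YF^0$ on waves $v_{12},v_{23},v_{31}$ with $\p v_{ij}=\la_{ij}v_{ij}$. The cubic term of $F^0$ contributes with the factor $\gamma_{12}+\gamma_{23}+\gamma_{31}=0$. From $e^{-v}de^v=dv-\frac12[v,dv]+\cdots$ we find that the quadratic part of $\p_tv_{13}$ is
\[
\frac12\Big(\gamma_{23}-\gamma_{12}-\frac{\gamma_{13}}{\la_{13}}(\la_{23}-\la_{12})\Big)v_{12}v_{23}=\frac{\varpi}{\la_{31}}v_{12}v_{23},\qquad \varpi=\gamma_{12}\la_{23}-\gamma_{23}\la_{12}.
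\]
The number $\varpi$ is invariant under cyclic permutations of the indices. So \eqref{quad} gives
\[
\varpi\,(\psi_{12}+\psi_{23}+\psi_{31})\tr{v_{12}v_{23}v_{31}}=0 .
\]
We can choose $\gamma$ with $\varpi\ne0$. It follows that $\psi_{a,ij}=b_{a,i}-b_{a,j}$ for some numbers $b_{a,i}$. Then $F^0-\sum b_{a,i}\HH^0_{a,i,m}$ has no quadratic term, and so it is zero.

\emph{Degree zero.} The linear functionals lie in $\mathcal C_0$ and have arbitrary linear Taylor terms. An element with no linear term is determined by its quadratic term, as above. So $\mathcal C_0$ is finite-dimensional, and $\g^{\oplus n}$ acts trivially on its quotient by the linear functionals. By complete reducibility this quotient is represented by invariant functions on the orbits, which are constant. Hence the quotient is zero.
\end{proof}

\section{Other simple Lie algebras}\label{s6}

Now let $\g$ be any complex simple Lie algebra, let $\tr{\ }$ be its Killing form, and let $r$ satisfy the conditions of Section~\ref{s2}. Lemmas \ref{LA}, \ref{irr} and \ref{converse} hold with the same proofs for $\g$-valued series $R$, with ``non-scalar'' read as ``nonzero''.

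\begin{theorem}\label{general}
For arbitrary nonzero orbits and a generic base jet there are series $h_a\in\K((z-z_a))$ with the following properties. The coefficients of $\oint h_a\,dx$, $1\le a\le n$, Poisson commute and generate equations \eqref{zc}. For each $a$ they span an infinite-dimensional space. A flow preserves the coefficients of one series if and only if it has an L-A pair.
\end{theorem}

\begin{proof}
It suffices to find a series $h_a$ and a nonzero $R\in\g(\K((\ve)))$ with $DR=0$ and $\delta h_a\equiv\tr{R\,\delta L}$. Indeed, the L-A pairs and the commutativity then follow as in Theorem~\ref{main}. The matrices $M_{\ve^{-l}R}$ have poles of unbounded order, so infinitely many of the flows are independent by Lemma~\ref{irr}. The last assertion is Lemma~\ref{converse}.

We use Turrittin's decomposition \cite{Tu}. After a finite algebraic extension of the field of coefficients and a substitution $\ve=s^d$, the space $\g((s))$ is a direct sum of $D$-invariant subspaces $\g_q$. Here the $q$ are distinct polynomials in $s^{-1}$ without constant term, and $D-q$ has a regular matrix in a suitable basis of $\g_q$.

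We recall the argument. Choose a cyclic vector, and shift the operator by a scalar so that its companion matrix is traceless. If this matrix is not regular, a shear produces a leading coefficient that is traceless and not nilpotent. The splitting lemma then lowers the dimension, and one concludes by induction. Only a finite extension of the field of rational functions of the jets is needed, and it lies in $\K$ for a generic base jet.

The bracket $\g_q\otimes\g_{q'}\to\g_{q''}$ commutes with $D$. Comparing pole orders, we see that it vanishes unless $q''=q+q'$. So the $\g_q$ form a grading.

This grading is not trivial. Otherwise $D$ would be regular in some basis, and the $D^j\g[[\ve]]$ would generate a $D$-invariant $\K[[\ve]]$-lattice $\mathcal L\supset\g[[\ve]]$. Apply the echelon argument of Lemma~\ref{irr} to the finite-dimensional $\K$-space $\mathcal L/\g[[\ve]]$. It shows that $\mathcal L$ does not depend on the fields, and hence that $\mathcal L$ is preserved by $\ad(r(\ve)X)$ for all $X\in\g$. But for non-nilpotent $X$ this operator has an eigenvalue with a pole, so it preserves no lattice.

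Choose an additive $\C$-valued function $\sigma$ on the group generated by the $q$, not identically zero. The derivation acting by $\sigma(q)$ on $\g_q$ equals $\ad\tilde R$ for some $\tilde R\ne0$, and $D\tilde R=0$. Let $\tilde h$ be the sum over $q$ of $\sigma(q)$ times the trace of the matrix of $D$ on $\g_q$. By \eqref{var}, $\delta\tilde h\equiv\tr{\tilde R\,\delta L}$. Finally, write $\tilde R=\sum_{j=0}^{d-1}s^jR_j(\ve)$ and $\tilde h=\sum_{j=0}^{d-1}s^j\tilde h_j(\ve)$, and take $R=R_j$, $h_a=\tilde h_j$ for some $j$ with $R_j\neq0$.
\end{proof}

The explicit list of flows in Theorem~\ref{complete}(c) is proved here only for ${\rm sl}(N)$. We also do not know an analogue of Theorem~\ref{laws} for non-diagonalizable residues.

\end{document}
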